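# Néel order in resonating valence bond states with general amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A resonating valence bond state is a superposition of singlet coverings of a lattice, each weighted by a product of bond amplitudes. In 1988 Liang, Doucot and Anderson found numerically that such states can be antiferromagnetically ordered on the square lattice. We prove this.

For reflection positive amplitudes $w$ on $\mathbb Z^d$ and spin $S$, the state has Néel long-range order whenever an explicit random-walk integral $I_w$ is smaller than $S$. Its spontaneous staggered magnetisation is then at least $S-I_w$. For $S=1/2$ we obtain ordered planar states with amplitudes decaying like $|x|^{-p}$, for every $2<p<4$. We also obtain ordered states with exponentially decaying amplitudes for $d\ge3$, and with nearest-neighbour bonds for $d\ge6$.

The same argument gives macroscopic loops in double-dimer models with an integer weight per loop.

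## 1 Introduction

A dimer covering defines a quantum state, obtained by placing a spin singlet on every dimer. A superposition of such states is called a resonating valence bond (RVB) state. Its squared norm is the partition function of a double-dimer model in which each loop has weight two, and its spin correlations are loop-connection probabilities. These states therefore link quantum antiferromagnetism with the theory of random matchings.

This paper asks when an RVB state has Néel order. We give a sufficient condition which applies in every dimension, to every spin, and to bonds of unbounded length.

**Resonating valence bond states.** Anderson proposed RVB states to describe magnets without order [An]. Liang, Doucot and Anderson [LDA] allowed bonds of all lengths. Their simulations on the square lattice showed that short bonds give a disordered state, while amplitudes with a slowly decaying tail give Néel order. Their states have become standard trial states. For the planar Heisenberg model the numerically optimal amplitude decays like $|x|^{-3}$ [LS], as does the one suggested by Schwinger-boson theory [AA, Be]. Order with short bonds was discussed in [Tas] and observed numerically on the cubic lattice in [AAM].

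We know of no earlier proof of Néel order for a spin-$1/2$ RVB state on $\mathbb Z^d$ with summable amplitudes. The proofs for the Heisenberg model [DLS, KLS], including the recent bootstrap proof on the square lattice [CWN], rest on the Hamiltonian and do not apply to a prescribed wave function.

**Double dimers with a loop weight.** Give each double-dimer loop the weight $N$. For $N=1$ the two matchings are independent. In that case positive monomer correlations and macroscopic loops were obtained for nearest-neighbour weights in [Tag, QT2]. Klippel, Taggi and Wu [KTW] treated weights of arbitrary range, and theirs is the work closest to ours.

For $N\ge2$, the nearest-neighbour results of [Tag] concern the weight of one open path, which is not the spin correlation. The macroscopic loops of [QT1] require that each site may be visited many times, which excludes spin $1/2$.

**Main results.** Theorem 3.1 proves Néel order under the condition $I_w<S$. Theorem 3.2 is its counterpart for loops with any integer weight $N\ge2$. Theorem 3.3 shows that the order approaches its classical value as $I_w/S\to0$. Section 3.2 verifies the condition for several families of amplitudes, and lists the cases that it misses.

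**Proof techniques.** We take our starting point from [KTW]. There, matchings with long bonds are rewritten as a complex spin system, following [TW]. Reflection positivity is not visible for the matchings, but holds for the spins and yields an infrared bound. Edge probabilities then supply the sum rule. Complex spin systems were used in a related way by Salmhofer and Seiler [SS], and the infrared method goes back to [FSS, FILS]. Section 4 adapts this framework to $N$ colours.

The infrared bound controls a two-point function, whereas the physical spin correlation is a four-point function of the complex spins. For $N=1$, [KTW] pass from one to the other by a switching argument from [KRS], which needs the independence of the two matchings. That independence fails for RVB states.

Our replacement is to perturb the model in two reflection positive ways. A source of strength inversely proportional to the volume creates a bounded number of open paths of colour $1$. This suppresses the zero mode of every other colour, so the infrared bound forces colour $1$ to occupy more than its share of the lattice. A second parameter rewards colour $1$. Integrating in that parameter turns the excess into a bound on a partition function, from which the source can be removed at a cost independent of the volume.

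## 2 Definitions

Let $L\ge4$ be even, $\mathbb T=(\mathbb Z/L\mathbb Z)^d$ and $V=L^d$. A site is even or odd according to the parity of $|x|_1$. An *amplitude* is a symmetric function $w:\mathbb Z^d\to[0,\infty)$ which vanishes on even sites and has sum one. Its periodisation is $w_{xy}=\sum_{r\in\mathbb Z^d}w(y-x+Lr)$.

### 2.1 Resonating valence bond states

Fix integers $N\ge2$ and $\kappa\ge1$. Each site carries $\kappa$ *legs*, which inherit its parity. For legs $u$ at $x$ and $v$ at $y$, put $w_{uv}=w_{xy}$. A *matching* $D$ is a set of disjoint bonds, each joining an even leg to an odd leg, and $w(D)=\prod_{uv\in D}w_{uv}$.

**Definition 2.1 (RVB state).** Attach to each leg a copy of $\mathbb C^N$, with basis $|1\rangle,\dots,|N\rangle$, and set
$$
\Psi=\sum_{D\text{ perfect}}w(D)\bigotimes_{uv\in D}\Big(\sum_{s=1}^N|s\rangle_u|s\rangle_v\Big).
$$

Each factor is an $SU(N)$ singlet when odd legs carry the conjugate representation. For $N=2$, identify $(|1\rangle,|2\rangle)$ with $(\uparrow,\downarrow)$ on even legs and with $(\downarrow,-\uparrow)$ on odd legs. The factors become $\uparrow\downarrow-\downarrow\uparrow$. Since $\Psi$ is symmetric in the legs of each site, it is a state of spins $\mathbf S_x$ of size $S=\kappa/2$. The case $S=1/2$ is the state of [LDA].

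For $N=2$, let $O=\sum_x(-1)^{|x|_1}S^3_x$ and $\Psi_h=e^{hO/2}\Psi$. Writing $\langle\cdot\rangle_\Psi$ for the normalised expectation, we define
$$
\mathcal M_L=\frac1V\sum_x(-1)^{|x|_1}\langle\mathbf S_0\cdot\mathbf S_x\rangle_\Psi,
\qquad
m_L(h)=\frac1V\langle O\rangle_{\Psi_h}.
$$

### 2.2 The loop model

**Definition 2.2 (Loop model).** On pairs of perfect matchings, let
$$
\mathbb P(D,D')\propto w(D)\,w(D')\,N^{\#\{\text{loops of }D\cup D'\}},
$$
where a doubled bond counts as a loop. We write $|\mathcal L_u|$ for the number of legs on the loop through $u$, and $u\leftrightarrow v$ if $v$ lies on that loop.

Colour the loops independently and uniformly from $\{1,\dots,N\}$. The coefficient of a colouring in $\Psi$ is the total weight of the perfect matchings with monochromatic bonds. Hence the law of the colouring is given by the normalised squared coefficients of $\Psi$, as observed by Sutherland [Su].

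Let $n_x$ count the legs of colour $1$ at $x$. Put $n=\sum_xn_x$ and $X=n/V-\kappa/N$. Then $\mathbb EX=0$, and
$$
C(x):=\operatorname{Cov}(n_0,n_x)=\frac{N-1}{N^2}\sum_{u\text{ at }0}\ \sum_{v\text{ at }x}\mathbb P(u\leftrightarrow v),
\tag{2.1}
$$
$$
\mathbb EX^2=\frac1V\sum_xC(x)=\frac{(N-1)\kappa}{N^2}\,\frac{\mathbb E|\mathcal L_u|}{V}.
\tag{2.2}
$$
For $N=2$ we have $(-1)^{|x|_1}S^3_x=n_x-S$. Since $\Psi$ is rotation invariant,
$$
(-1)^{|x|_1}\langle\mathbf S_0\cdot\mathbf S_x\rangle_\Psi=3C(x),\qquad
\mathcal M_L=3\,\mathbb EX^2,\qquad
m_L(h)=\frac{\mathbb E[Xe^{hVX}]}{\mathbb E[e^{hVX}]}.
\tag{2.3}
$$

## 3 Main results

Let $\widehat w(k)=\sum_xw(x)e^{ik\cdot x}$ and $\boldsymbol\pi=(\pi,\dots,\pi)$, so that $\widehat w(k+\boldsymbol\pi)=-\widehat w(k)$. Integrals over $k\in[-\pi,\pi]^d$ are normalised to have mass one. Sums over $k$ run over the dual torus. Set
$$
g_w=\int\frac{dk}{1-\widehat w(k)},\qquad
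I_w=\int\frac{|\widehat w(k)|}{1-|\widehat w(k)|}\,dk .
$$

**Definition (Admissible amplitudes).** An amplitude $w$ is *admissible* if the following conditions hold.

1. It is invariant under each coordinate reflection, and its support generates $\mathbb Z^d$.
2. (OS-positivity.) For each $i$, the kernel $w(x-\theta_iy)$ is positive semidefinite on $\{x:x_i\ge1\}$, where $\theta_i$ replaces $y_i$ by $1-y_i$.
3. We have $g_w<\infty$ and $V^{-1}\sum_{k\ne0}(1-\widehat w(k))^{-1}\to g_w$ as $L\to\infty$.

These are the transient bipartite weights of [KTW]. Condition 1 gives $|\widehat w(k)|<1$ for $k\ne0,\boldsymbol\pi$. The identity
$$
\frac{|r|}{1-|r|}=\frac1{1-r}+\frac1{1+r}-2+\frac{|r|}{1+|r|}
$$
and condition 3 show that
$$
I_L:=\frac1V\sum_{k\ne0,\boldsymbol\pi}\frac{|\widehat w(k)|}{1-|\widehat w(k)|}\longrightarrow I_w .
$$
The same identity and Jensen's inequality give
$$
I_w\le2(g_w-1)+\frac{\|w\|_2}{1+\|w\|_2},\qquad
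\|w\|_2^2\le\int\frac{\widehat w^2}{1-\widehat w^2}\,dk=g_w-1.
\tag{3.1}
$$

Write $\gamma(k)=d^{-1}\sum_i\cos k_i$. The following amplitudes are admissible; see Section 7.2. In (C)–(E) the formula is restricted to odd sites and normalised.

- **(A)** *Nearest neighbours:* $\widehat w=\gamma$, with $d\ge3$.
- **(B)** *Spin-wave family:* $\widehat w=\tanh(\alpha\operatorname{artanh}\gamma)$, with $0<\alpha<1$ and $d\ge2$. Here $1-\widehat w(k)\asymp|k|^{2\alpha}$, as for a tail $|x|^{-d-2\alpha}$. The value $\alpha=1/2$ gives the Schwinger-boson amplitude $(1-\sqrt{1-\gamma^2})/\gamma$.
- **(C)** *Exponential decay:* $e^{-\lambda|x|_1}$, with $\lambda>0$ and $d\ge3$.
- **(D)** *Pure powers:* $|x|_1^{-p}$ or $|x|_2^{-p}$, with $d<p<2d$.
- **(E)** *Regularised powers:* $(1+\lambda|x|_1)^{-p}$, with $\lambda>0$ and $d<p<2d$.

### 3.1 Néel order and macroscopic loops

**Theorem 3.1 (Néel order).** *Let $N=2$, let $w$ be admissible, and suppose that $I_w<S$. There is $c>0$ such that, for all large even $L$ and all odd $j$,*
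$$
\mathcal M_L\ge c,\qquad -\langle\mathbf S_0\cdot\mathbf S_{je_1}\rangle_\Psi\ge c .
$$
*Moreover, for every $h>0$,*
$$
\liminf_{L\to\infty}m_L(h)\ge S-I_w .
$$

The last bound is uniform in $h$, so it bounds the spontaneous staggered magnetisation. The theorem extends to the $SU(N)$ states, for which we state it in terms of loops.

**Theorem 3.2 (Macroscopic loops).** *Let $N\ge2$, let $w$ be admissible, and suppose that $I_w<\kappa/N$. There is $c>0$ such that, for all large even $L$, all odd $j$, and all legs $u$ at $0$ and $v$ at $je_1$,*
$$
\mathbb E|\mathcal L_u|\ge cV,\qquad \mathbb P(u\leftrightarrow v)\ge c .
$$

For a classical Néel state the analogue of $\mathcal M_L$ equals $S^2$. Our third result says that RVB states come arbitrarily close to this value.

**Theorem 3.3 (Saturation).** *Under the assumptions of Theorem 3.1,*
$$
\liminf_{L\to\infty}\mathcal M_L\ge S^2\big(1-8(I_w/S)^{2/3}\big).
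$$

### 3.2 Examples

Call a state *ordered* if the conclusions of Theorem 3.1 hold. With $d=2$ and $S=1/2$, the first corollary establishes the phenomenon found in [LDA].

**Corollary 3.4 (Power laws).** *Let $d\ge1$ and $S\ge1/2$.*

1. *For every $p\in(d,2d)$, the state with amplitude (E) is ordered for all sufficiently small $\lambda$.*
2. *The state with amplitude (D) is ordered for all $p>d$ sufficiently close to $d$.*

*As $\lambda\downarrow0$, respectively $p\downarrow d$, the lower bounds on $m_L(h)$ and $\mathcal M_L$ tend to $S$ and $S^2$.*

**Corollary 3.5 (Spin-wave amplitudes).** *The state with amplitude (B) is ordered in each of the following cases:*

1. *$d=2$, $\alpha\le0.45$ and $S\ge1/2$;*
2. *$d=2$, $\alpha\le1/2$ and $S\ge1$;*
3. *$d\ge3$, $\alpha\le1/2$ and $S\ge1/2$.*

**Corollary 3.6 (Short bonds).** *For $d\ge3$ and $S\ge1/2$, the state with amplitude (C) is ordered for all sufficiently small $\lambda$. The nearest-neighbour state is ordered if $d\ge6$ and $S\ge1/2$, if $d\ge4$ and $S\ge1$, and if $d=3$ and $S\ge3/2$.*

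The condition $I_w<S$ is not expected to be sharp. It does not reach the spin-$1/2$ nearest-neighbour state on the cubic lattice. It narrowly misses the planar spin-$1/2$ state with $\alpha=1/2$, for which $I_w=0.567\ldots$. We prove no result on the absence of order.

### 3.3 Paper organisation and notation

Section 4 introduces the complex spins and proves the infrared bound. Section 5 translates their correlations into statements about coloured matchings. Section 6 proves the three theorems. The appendix contains the proofs of Gaussian domination and of the corollaries.

From now on $w$ is admissible, and all limits in $L$ are taken along even integers. We write $(wf)_x=\sum_yw_{xy}f_y$ and $(f,f')=\sum_xf_xf'_x$.

## 4 The complex spin representation

### 4.1 The spin representation

To each leg $u$ and colour $s$ attach two spins $a^s_u,b^s_u$ on the unit circle. The symbol $\int$ without a differential denotes integration over all spins with respect to Haar probability measure. Put
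$$
A^s_x=\sum_{u\text{ at }x}a^s_u,\qquad B^s_x=\sum_{u\text{ at }x}b^s_u .
$$
Fix $t\ge0$ and $z\ge1$. Let $z_1=z$, and $z_s=1$ for $s\ne1$. Define
$$
\varrho_u=\sum_sz_s\,\overline{a^s_u}\,\overline{b^s_u},\qquad \varrho=\prod_u\varrho_u,
$$
$$
H=\sum_{\{x,y\}}w_{xy}\sum_s\big(A^s_xA^s_y+B^s_xB^s_y\big)+\frac{2t}V\sum_xA^1_x ,
$$
and
$$
Z(t,z)=\int\varrho\,e^H,\qquad G^s(x,y)=\frac1{Z(t,z)}\int\varrho\,e^HA^s_xA^s_y .
$$
The expansion in Section 5 shows that $Z(t,z)>0$ and that $G^s$ is real. The function $G^s$ is symmetric and translation invariant. We write $\widehat G^s(k)=\sum_xG^s(0,x)e^{ik\cdot x}$.

### 4.2 Reflection positivity

Let $\theta$ be a reflection of $\mathbb T$ through midpoints of edges, exchanging the halves $\mathbb T^\pm$. It acts on legs in the obvious way. We use the following standard fact; see [FILS], or [KTW, Lemma 4.1] for a full proof.

**Lemma 4.1 (Periodisation).** *If $w$ is summable and OS-positive, the matrix $(w_{x,\theta y})_{x,y\in\mathbb T^+}$ is positive semidefinite.*

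Let $\mathcal A$ be the algebra of continuous functions of the spins in $\mathbb T^+$. For $F\in\mathcal A$ and a spin configuration $\omega$, put $\Theta F(\omega)=\overline{F(\overline{\omega\circ\theta})}$. The map $\Theta$ is antilinear and multiplicative. It sends $a^s_u$, $b^s_u$ and $\varrho_u$ to $a^s_{\theta u}$, $b^s_{\theta u}$ and $\varrho_{\theta u}$. Since Haar measure is invariant under conjugation,
$$
\int F\,\Theta F'=\Big(\int F\Big)\overline{\Big(\int F'\Big)}.
$$

Let $\Phi_x=(A^s_x,B^s_x)_{s\le N}$. For $F,F'\in\mathcal A$ and $f,f':\mathbb T^+\to\mathbb C^{2N}$, define
$$
Q(F,f;F',f')=\int F\,\Theta F'\,\exp\Big(\sum_{x,y\in\mathbb T^+}w_{x,\theta y}\,(\Phi_x+f_x)\cdot\Theta(\Phi_y+f'_y)\Big),
$$
where the dot product is bilinear.

**Proposition 4.2 (Reflection positivity).** *We have $Q(F,f;F,f)\ge0$ and*
$$
|Q(F,f;F',f')|^2\le Q(F,f;F,f)\,Q(F',f';F',f').
$$

*Proof.* Diagonalising the matrix of Lemma 4.1 writes the exponent as a finite sum $\sum_iR_i[f]\,\Theta R_i[f']$ with $R_i[f]\in\mathcal A$. Expanding the exponential over multi-indices $\mathbf j$ gives
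$$
Q(F,f;F',f')=\sum_{\mathbf j}\frac1{\mathbf j!}\Big(\int F\,R[f]^{\mathbf j}\Big)\overline{\Big(\int F'\,R[f']^{\mathbf j}\Big)} .
$$
This is a scalar product of two square-summable sequences. ∎

### 4.3 Gaussian domination

Fix a colour $s$ and write $A=A^s$. For $f:\mathbb T\to\mathbb C$, set
$$
H[f]=H+(A,wf-\bar f)+\tfrac12(f,wf)-\tfrac12(f,\bar f),\qquad Z[f]=\int\varrho\,e^{H[f]}.
$$

**Proposition 4.3 (Gaussian domination).** *For every $f$ we have $|Z[f]|\le Z[0]$.*

The proof is in Section 7.1. Complex shifts are allowed because we need bounds in both directions.

### 4.4 Infrared bound

**Proposition 4.4 (Infrared bound).** *For all $t\ge0$, $z\ge1$, all colours $s$ and all $k\ne0,\boldsymbol\pi$,*
$$
-\frac1{1+\widehat w(k)}\le\widehat G^s(k)\le\frac1{1-\widehat w(k)} .
$$

*Proof.* Let $\xi:\mathbb T\to\mathbb R$. By Proposition 4.3, the functions $r\mapsto\operatorname{Re}Z[r\xi]$ and $r\mapsto\operatorname{Re}Z[ir\xi]$ on $\mathbb R$ are maximal at $r=0$. Their second derivatives at zero give
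$$
\big((1-w)\xi,\,G^s(1-w)\xi\big)\le\big(\xi,(1-w)\xi\big),
$$
$$
-\big((1+w)\xi,\,G^s(1+w)\xi\big)\le\big(\xi,(1+w)\xi\big).
$$
Apply each inequality to $\xi_x=\cos(k\cdot x)$ and to $\xi_x=\sin(k\cdot x)$, and add. ∎

## 5 From spins to valence bonds

A *configuration* consists of a matching $D$, a perfect matching $D'$, and a colouring of the legs. The colouring must be constant along the bonds of $D\cup D'$, and equal to $1$ on the legs not covered by $D$.

The components of $D\cup D'$ are loops and open paths. Each open path begins and ends with a bond of $D'$, so it has one even and one odd endpoint. Let $J$ be the number of open paths, and let $n$ again count the legs of colour $1$. Give the configuration the weight
$$
(2t/V)^{2J}\,z^{n}\,w(D)\,w(D').
\tag{5.1}
$$

**Proposition 5.1.** *The sum of the weights (5.1) is $Z(t,z)$. In particular,*
$$
\frac{Z(0,e^{\sigma/V})}{Z(0,1)}=\mathbb E\,e^{\sigma n/V}.
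\tag{5.2}
$$

*Proof.* Expand $e^H$ into monomials in the spins. The integral of $\varrho$ against a monomial vanishes unless the monomial has the form $\prod_ua^{s(u)}_ub^{s(u)}_u$, and it then equals $\prod_uz_{s(u)}$. No term of $H$ can therefore be used twice, so no factorials remain. The pair terms in $a$ form $D$, the source terms mark the legs not covered by $D$, and the pair terms in $b$ form $D'$. At $t=0$ and $z=1$ this is the coloured loop model of Section 2.2. ∎

Let $\mathbb E_{t,z}$ be the expectation associated with (5.1). Let $\nu_s$ be the expected number of legs of colour $s$ at a given site, so that $\sum_s\nu_s=\kappa$. Define the zero-mode contribution
$$
M^s=\frac{\widehat G^s(0)-\widehat G^s(\boldsymbol\pi)}V=\frac4{V^2}\sum_{x\text{ even}}\ \sum_{y\text{ odd}}G^s(x,y).
$$

**Proposition 5.2 (Edge probabilities and zero modes).** *For $t>0$ and $z\ge1$,*
$$
\sum_yw_{0y}G^s(0,y)=\nu_s-\mathbf 1_{\{s=1\}}\frac{2\,\mathbb E_{t,z}J}V ,
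\tag{5.3}
$$
$$
M^1=\frac{\mathbb E_{t,z}J^2}{t^2},\qquad
M^s=\frac1{t^2}\,\mathbb E_{t,z}\sum_{P\text{ open}}z^{-|P|}\le\frac{\mathbb E_{t,z}J}{t^2}\quad(s\ne1),
\tag{5.4}
$$
*where $|P|$ is the number of legs on the path $P$.*

*Proof.* Let $u,v$ be legs of opposite parity. Inserting $a^s_ua^s_v$ in the expansion forces $u$ and $v$ to have colour $s$ and to be uncovered by $D$. They carry no factor $2t/V$.

After multiplication by $w_{uv}$, this is the total weight of configurations in which $uv$ is a bond of $D$ with colour $s$. Summing over $v$ and over the legs $u$ at the origin counts the covered legs of colour $s$ there. The $2J$ uncovered legs all have colour $1$, which proves (5.3).

For $s=1$, multiplication by $(2t/V)^2$ gives an ordinary configuration with one marked even endpoint and one marked odd endpoint. There are $J^2$ such markings, which gives the formula for $M^1$.

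For $s\ne1$, all other endpoints have colour $1$, so $u$ and $v$ are the two ends of a single path $P$. Recolouring $P$ with colour $1$ is a bijection onto configurations with one marked open path. It multiplies the weight by $(2t/V)^2z^{|P|}$. This gives the formula for $M^s$, and the inequality follows from $z\ge1$. ∎

The different powers of $J$ in (5.4) are what distinguishes colour $1$ from the others.

## 6 Néel order and macroscopic loops

Fourier inversion gives
$$
\sum_yw_{0y}G^s(0,y)=M^s+\frac1V\sum_{k\ne0,\boldsymbol\pi}\widehat w(k)\widehat G^s(k).
$$
Whatever the sign of $\widehat w(k)$, Proposition 4.4 implies
$$
-\frac{|\widehat w|}{1+|\widehat w|}\le\widehat w\,\widehat G^s\le\frac{|\widehat w|}{1-|\widehat w|}.
$$
Therefore
$$
M^s-\min\{\tfrac12,I_L\}\le\sum_yw_{0y}G^s(0,y)\le M^s+I_L .
\tag{6.1}
$$

### 6.1 An exponential moment bound

Put $b=\sqrt{\kappa+1/2}$.

**Proposition 6.1.** *For every even $L\ge4$ and every $\sigma>0$,*
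$$
\log\mathbb E\,e^{\sigma X}\ge(N-1)\Big(\frac\kappa N-I_L\Big)\sigma-(N+1)\,b\sqrt\sigma .
$$

*Proof.* Let $t>0$ and $z\ge1$. The lower bound in (6.1), together with (5.3), gives $M^1\le b^2$. By (5.4) and the Cauchy–Schwarz inequality,
$$
\mathbb E_{t,z}J\le bt .
\tag{6.2}
$$
We use this estimate twice.

First, $\partial_t\log Z(t,z)=2\,\mathbb E_{t,z}J/t\in[0,2b]$, so
$$
Z(0,z)\le Z(t,z)\le e^{2bt}Z(0,z).
\tag{6.3}
$$

Second, for $s\ne1$ we obtain $M^s\le b/t$. By (5.3) and (6.1), $\nu_s\le I_L+b/t$. Hence
$$
\nu_1\ge\kappa-(N-1)(I_L+b/t)\qquad\text{for every }z\ge1 .
$$

Now $\partial_\sigma\log Z(t,e^{\sigma/V})=\nu_1$. Integrating from $0$ to $\sigma$ and applying (6.3) at both ends gives
$$
\log\frac{Z(0,e^{\sigma/V})}{Z(0,1)}\ge\log\frac{Z(t,e^{\sigma/V})}{Z(t,1)}-2bt
\ge\sigma\Big(\kappa-(N-1)I_L-\frac{(N-1)b}t\Big)-2bt .
$$
Choose $t=\sqrt\sigma$, use (5.2), and subtract $\sigma\kappa/N$. ∎

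### 6.2 Proof of Theorems 3.1 and 3.2

For $N=2$ the two hypotheses coincide, so assume that $I_w<\kappa/N$.

*Averaged order.* By Proposition 6.1 and $I_L\to I_w$, we can fix $\sigma$, independent of $L$, such that $\mathbb Ee^{\sigma X}\ge2$ for all large $L$. Since $\mathbb EX=0$ and $|X|\le\kappa$, Taylor's formula gives
$$
\mathbb Ee^{\sigma X}\le1+\tfrac12\sigma^2e^{\sigma\kappa}\,\mathbb EX^2 .
$$
Thus
$$
\mathbb EX^2\ge2\sigma^{-2}e^{-\sigma\kappa}.
\tag{6.4}
$$
The bounds on $\mathbb E|\mathcal L_u|$ and $\mathcal M_L$ follow from (2.2) and (2.3).

*Magnetisation.* Let $N=2$ and $\psi(\sigma)=\log\mathbb Ee^{\sigma X}$. This function is convex and vanishes at zero. By (2.3) and Proposition 6.1,
$$
m_L(h)=\psi'(hV)\ge\frac{\psi(hV)}{hV}\ge S-I_L-\frac{3b}{\sqrt{hV}} .
$$
Let $L\to\infty$.

*Pointwise order.* We use a log-convex version of the site-monotonicity argument of [LT]. Take $t=0$, $z=1$, $\mathbb T^+=\{1\le x_1\le L/2\}$ and $\theta=\theta_1$. Let $H^+$ collect the terms of $H$ supported in $\mathbb T^+$. For $x\in\mathbb T^+$, define
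$$
F_x=e^{H^+}\sum_{u\text{ at }x}\Big(\overline{a^1_u}\,\overline{b^1_u}-\frac{\varrho_u}N\Big)\prod_{v\text{ in }\mathbb T^+,\ v\ne u}\varrho_v .
$$
In the expansion of Proposition 5.1 this inserts the factor $n_x-\kappa/N$. Hence $Q(F_x,0;F_y,0)=Z(0,1)\,C(x-\theta y)$.

Write $c_j=C(je_1)$ for odd $j\in[1,L-1]$. Proposition 4.2 yields, for $1\le i,i'\le L/2$ and all transverse coordinates $x_\perp$,
$$
C(i+i'-1,x_\perp)^2\le c_{2i-1}\,c_{2i'-1}.
\tag{6.5}
$$
Taking $i'=i$ shows that $C(x)\le c_{x_1}$ for odd $x_1$. Taking $i'=i+1$ shows that $C(x)\le\frac12(c_{x_1-1}+c_{x_1+1})$ for even $x_1\ne0$. Since $0\le C\le\kappa^2/4$, it follows that
$$
\mathbb EX^2\le\frac1L\Big(\kappa^2+2\sum_{j\text{ odd}}c_j\Big).
$$

Taking $i'=i+2$ in (6.5) shows that $(c_j)$ is log-convex. Write its minimum as $c_{j_0}=\kappa^2e^{-\beta}$, with $\beta\in(0,\infty]$. Log-convexity gives
$$
c_j\le\kappa^2e^{-\beta(j-1)/L}\quad(j\le j_0),\qquad
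c_j\le\kappa^2e^{-\beta(L-1-j)/L}\quad(j\ge j_0),
$$
with the convention $\infty\cdot0=0$. Therefore $\sum_jc_j\le\kappa^2(2+L/\beta)$, and
$$
\mathbb EX^2\le\kappa^2\Big(\frac5L+\frac2\beta\Big).
$$
By (6.4), $\beta$ stays bounded as $L\to\infty$. Thus $\min_jc_j$ is bounded away from zero. All terms of (2.1) are equal when $x\ne0$, so (2.1) and (2.3) give both pointwise statements. ∎

### 6.3 Proof of Theorem 3.3

Let $N=2$ and $F(t,\sigma)=Z(t,e^{\sigma/V})/Z(0,1)$. This is a polynomial in $t^2$. The operator $\Lambda=\frac14(\partial_t^2+t^{-1}\partial_t)$ sends $t^{2j}$ to $j^2t^{2j-2}$, so (5.4) reads $M^1F=\Lambda F$. By (5.3) and (6.1) we have $\nu_1\ge M^1-I_L$, that is,
$$
\partial_\sigma F\ge(\Lambda-I_L)F .
$$
Let $\eta$ be an exponential random variable of mean one, with expectation $\mathsf E$. A check on monomials shows that $\partial_r\mathsf Ef(\sqrt{r\eta})=\mathsf E(\Lambda f)(\sqrt{r\eta})$ for every polynomial $f$ in $t^2$. Consequently
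$$
r\longmapsto e^{rI_L}\,\mathsf EF\big(\sqrt{(\sigma-r)\eta},\,r\big)
$$
is non-decreasing on $[0,\sigma]$, and
$$
F(0,\sigma)\ge e^{-\sigma I_L}\,\mathsf EF(\sqrt{\sigma\eta},0).
\tag{6.6}
$$

We next bound $F_0=F(\cdot,0)$ from below. Fix $T>0$, and put $\kappa_L=\kappa-2I_L-2bT/V$, which is positive for large $L$. Summing (5.3) over the two colours and using (6.1) and (6.2) gives $M^1+M^2\ge\kappa_L$ for $0<t\le T$. At $z=1$, (5.4) gives $M^2F_0=F_0'/(2t)$. Hence
$$
\tfrac14\big(F_0''+3t^{-1}F_0'\big)\ge\kappa_LF_0\qquad\text{on }(0,T].
$$
The function $f(t)=\sum_j(\kappa_Lt^2)^j/(j!\,(j+1)!)$ satisfies this with equality. Thus $t^3(F_0'f-F_0f')$ is non-decreasing and vanishes at zero. Since $F_0(0)=f(0)=1$, we obtain $F_0\ge f$ on $[0,T]$.

Insert this in (6.6), and let first $L\to\infty$ and then $T\to\infty$. Since $\kappa_L\to2(S-I_w)$, we obtain
$$
\liminf_LF(0,\sigma)\ge e^{-\sigma I_w}\sum_j\frac{(2\sigma(S-I_w))^j}{(j+1)!}.
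$$
With $\varepsilon=I_w/S$ and $\tau=\sigma S$, this says by (5.2) that
$$
\liminf_L\mathbb Ee^{\sigma X}\ge e^{-2\tau\varepsilon}\,\frac{\sinh(\tau(1-\varepsilon))}{\tau(1-\varepsilon)} .
$$

We may assume that $8\varepsilon^{2/3}<1$, since otherwise the claim is trivial. Choose $\tau=\frac52\varepsilon^{1/3}$, so that $\tau<1$. The right-hand side above is at least
$$
(1-2\tau\varepsilon)\Big(1+\frac{\tau^2(1-2\varepsilon)}6\Big)\ge1+\frac{\tau^2}6-\frac83\tau\varepsilon .
$$
On the other hand, $X$ is symmetric and $|X|\le S$, so
$$
\mathbb Ee^{\sigma X}\le1+\frac{\mathbb EX^2}{S^2}(\cosh\tau-1)\le1+\frac{\mathbb EX^2}{S^2}\,\frac{\tau^2}2\Big(1+\frac{\tau^2}{10}\Big).
$$
Combining the two bounds with (2.3) gives
$$
\liminf_L\frac{\mathcal M_L}{S^2}\ge1-\frac{16\varepsilon}\tau-\frac{\tau^2}{10}\ge1-8\varepsilon^{2/3}. \qquad∎
$$

## 7 Appendix

### 7.1 Proof of Gaussian domination

We follow the usual maximiser argument. Since $\sum_yw_{xy}=1$, the exponent $H[f]$ arises from $H$ in two steps. Replace $A_x$ by $A_x+f_x$ in the pair terms, and then add the single-site terms $-A_x\bar f_x-|f_x|^2/2$.

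Let $\mathcal F$ be the finite set of functions on $\mathbb T$ with values in $f(\mathbb T)\cup\overline{f(\mathbb T)}$. Call a nearest-neighbour edge $\{x,y\}$ *bad* for $\phi\in\mathcal F$ if $\phi_y\ne\overline{\phi_x}$. Among the maximisers of $|Z[\cdot]|$ on $\mathcal F$, choose $\phi$ with the fewest bad edges.

Suppose that $\phi$ has a bad edge, and let $\theta$ exchange its endpoints. Let $\phi^\pm\in\mathcal F$ agree with $\phi$ on $\mathbb T^\pm$ and satisfy $\phi^\pm_{\theta x}=\overline{\phi^\pm_x}$. Let $F^\pm\in\mathcal A$ collect the factors of $\varrho\,e^{H[\phi^\pm]}$ supported in $\mathbb T^+$. Regard $\phi^\pm|_{\mathbb T^+}$ as a shift of the component $A$ of $\Phi$. Then
$$
Z[\phi]=Q(F^+,\phi^+;F^-,\phi^-),\qquad Z[\phi^\pm]=Q(F^\pm,\phi^\pm;F^\pm,\phi^\pm).
$$
Proposition 4.2 gives $|Z[\phi]|^2\le Z[\phi^+]Z[\phi^-]$, so both $\phi^+$ and $\phi^-$ are maximisers. Neither has a bad edge between the two halves. Together they therefore have fewer than twice as many bad edges as $\phi$, which contradicts the choice of $\phi$.

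Hence $\phi$ equals a constant on even sites and its conjugate on odd sites. Since $w$ joins only opposite parities, $w\phi=\bar\phi$ and $H[\phi]=H$. Thus $|Z[f]|\le|Z[\phi]|=Z[0]$. ∎

### 7.2 Admissibility of the examples

For (A) and (C)–(E), admissibility is proved in [KTW, Section 10.1].

For (B), the odd function $\zeta\mapsto\tanh(\alpha\operatorname{artanh}\zeta)$ is analytic off $(-\infty,-1]\cup[1,\infty)$ and maps the upper half-plane into itself. Its Nevanlinna representation [Bh, Chapter V] gives a positive measure $\mu$ such that
$$
\widehat w=\int_{[0,1)}\frac{\gamma}{1-r^2\gamma^2}\,\mu(dr),\qquad \int_{[0,1)}\frac{\mu(dr)}{1-r^2}=1 .
$$
Expanding in powers of $\gamma$ shows that $w$ is an amplitude which is positive on nearest neighbours.

For $0<r<1$, consider the kernel with Fourier transform $(1-r\gamma)^{-1}$. At fixed transverse momentum it has the form $c\,q^{|x_1|}$, with $c>0$ and $0<q<1$. The matrix $c\,q^{x_1+y_1-1}$ is positive semidefinite, so this kernel is OS-positive.

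Its restriction to odd sites has transform $r\gamma/(1-r^2\gamma^2)$. This restriction is again OS-positive: since $\theta_i$ reverses parity, its quadratic form is the sum of the original forms of the even and odd parts of the test function. The case $r=0$ is the nearest-neighbour kernel. Integrating over $r$ proves condition 2.

Finally, $1-\widehat w(k)\ge c|k|^{2\alpha}$ on $[-\pi,\pi]^d$ with $2\alpha<d$. The modes with $|k|\le\delta$ therefore contribute $O(\delta^{d-2\alpha})$ uniformly in $L$, and condition 3 follows.

### 7.3 Proofs of the corollaries

*Proof of Corollary 3.4.* By [KTW, Lemma 10.3], $g_w\to1$ as $\lambda\downarrow0$ in (C) and (E), and as $p\downarrow d$ in (D). By (3.1), $I_w\to0$ in these limits. Apply Theorems 3.1 and 3.3. ∎

*Proof of Corollary 3.6.* The statement about (C) follows in the same way. For (A), denote $g_w$ and $I_w$ by $g_d$ and $I_d$. The function $\gamma$ in dimension $d$ is an average of $d$ copies of the one in dimension $d-1$. By Jensen's inequality, $g_d$ is non-increasing in $d$.

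The classical values are $g_3<1.517$, $g_4<1.240$ and $g_6<1.118$; see [Wa] and [Fi, Section 5.9]. Since $\|w\|_2=(2d)^{-1/2}$, (3.1) gives
$$
I_d<1.325\quad(d\ge3),\qquad I_d<0.742\quad(d\ge4),\qquad I_d<0.461\quad(d\ge6).
$$
These numbers are smaller than $3/2$, $1$ and $1/2$, respectively. ∎

*Proof of Corollary 3.5.* Put $Y=(1+|\gamma|)/(1-|\gamma|)\ge1$. Then $|\widehat w|=(Y^\alpha-1)/(Y^\alpha+1)$, so
$$
I_w=\frac12\Big(\int Y^\alpha\,dk-1\Big).
$$

For $d\ge3$ and $\alpha\le1/2$, Jensen's inequality gives $\int Y^\alpha\,dk\le(1+2I_d)^{1/2}<2$. Hence $I_w<1/2$.

For $d=2$, the function $|\gamma|$ is distributed as $\cos\varphi\cos\varphi'$, with $\varphi,\varphi'$ independent and uniform on $[0,\pi/2]$. We have $Y^{1/2}=(1+|\gamma|)/\sqrt{1-\gamma^2}$. Watson's evaluation [Wa] gives
$$
\int\frac{dk}{\sqrt{1-\gamma^2}}=\sum_{j\ge0}\binom{2j}j^364^{-j}=\frac{\Gamma(1/4)^4}{4\pi^3}<1.394 .
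$$
Integrating over $\varphi'$ first, and writing $\mathsf G$ for Catalan's constant, we also find
$$
\int\frac{|\gamma|\,dk}{\sqrt{1-\gamma^2}}=\frac4{\pi^2}\int_0^{\pi/2}\operatorname{artanh}(\cos\varphi)\,d\varphi=\frac{8\mathsf G}{\pi^2}<0.743 .
$$
Thus $\int Y^{1/2}\,dk<2.137$, and $I_w<0.569<1$ for $\alpha\le1/2$. For $\alpha\le0.45$, Jensen's inequality gives $\int Y^\alpha\,dk\le2.137^{0.9}<2$, so $I_w<1/2$. ∎
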